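# The Computational Price of Marginal Invariance in Distance Dependent Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether a feature allocation prior can use pairwise distances, be marginally invariant, and have a tractable probability mass function (pmf). The Indian buffet process lacks the first property, and the attraction Indian buffet distribution lacks the second. We prove that some such sacrifice is unavoidable. Suppose that a marginally invariant prior accepts Euclidean distances of any dimension and has independent Poisson feature counts, as both of these models do. Then either it ignores the distances or its pmf is #P-hard. No particular form is assumed for the dependence, and integrating out hyperparameters does not help. The same dichotomy holds for partitions generated by isotropic stick-breaking processes and finite mixtures. Two examples show that neither the Poisson hypothesis nor the hypothesis on dimension can simply be dropped.

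## 1 Introduction

A prior for latent structure has to do several jobs. It should reflect what is known about how the observations are related. It should remain coherent when observations are added or go missing. It should also be possible to evaluate it, since prior probabilities appear in the acceptance ratios of standard sampling algorithms.

For latent feature models, the Indian buffet process (IBP) does the last two jobs well (Griffiths and Ghahramani, 2011). Its pmf is explicit, and it is *marginally invariant*: summing over one observation gives the prior for the others. Being exchangeable, however, it cannot use distances between observations.

Gershman et al. (2015) introduced distances through the distance dependent IBP (dd-IBP), which loses both the explicit pmf and marginal invariance. The attraction Indian buffet distribution (AIBD) of Warr et al. (2021) recovers the explicit pmf. It is still not marginally invariant, and its authors note that this confines it to analyses in which all pairwise distances are known. Priors built from latent random fields are marginally invariant, but their pmfs are high-dimensional integrals. It is natural to ask whether a better construction could do all three jobs.

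We show that the answer is no for every prior with independent Poisson feature counts, unless all counting problems in #P can be solved in polynomial time. The result applies however weakly the distances enter. Informally, marginal invariance forces feature probabilities to come from a random field, and the moments of such a field can be easy to compute only if its logarithm is quadratic. The probabilities of taking and of declining a dish cannot both have quadratic logarithms unless they are constant.

Section 2 reviews earlier work and the results we use. Section 3 states the theorems. Section 4 develops the structure imposed by marginal invariance, and Section 5 turns that structure into a counting algorithm. Section 6 applies these results to feature allocations and partitions, and Section 7 concludes. The longer proofs are in the supplementary material.

## 2 Literature Review

This section describes the models that motivate the problem and fixes notation.

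### 2.1 The Chinese Restaurant Process and Its Extensions

The Chinese restaurant process is an exchangeable, marginally invariant prior on partitions. Blei and Frazier (2011) proposed a distance dependent version and proved that, within their family, only degenerate decay functions give marginal invariance. Theirs is the closest earlier impossibility result that we know. The Ewens–Pitman attraction distribution (Dahl et al., 2017) uses distances and has an explicit pmf, but it is not marginally invariant. Dependent Dirichlet processes (MacEachern, 1999) and probit stick-breaking processes (Rodríguez and Dunson, 2011) make the opposite trade. Foti and Williamson (2015) survey these approaches.

### 2.2 The Indian Buffet Process and Its Extensions

We call observations customers and features dishes. A feature allocation $Z$ of $N$ customers is a binary matrix with nonzero columns, considered up to column order. It is determined by the counts $K_S$ of dishes taken by exactly the customers in $S$, for nonempty $S\subseteq\{1,\dots,N\}$. Write $\lambda(S)=EK_S$.

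A prior is *Poisson* if the $K_S$ are independent Poisson variables. The IBP is Poisson, with
$$\lambda(S)=\alpha\,\frac{(|S|-1)!\,(N-|S|)!}{N!}.$$
Given their hyperparameters, including the arrival order, the dd-IBP and the AIBD are also Poisson, because each creates a Poisson number of dishes that then spread independently. The same is true when an independent random field is attached to each dish of a beta process, as in the dependent IBP (Williamson et al., 2010) and the thinned beta process (Foti et al., 2013).

### 2.3 Other Work on Symmetry and Counting

Barritault et al. (2024) proved that isometry-invariant processes on the rational Urysohn space, which contains every finite rational metric space, are exchangeable. Gaussian fields show that this fails for Euclidean distances (Jahel and Perruchaud, 2024). In the Euclidean setting, coherent dependent priors exist, and the question is whether any can be evaluated.

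Particular constructions are known to be hard. For example, Gaussian orthant probabilities can count linear extensions, which is #P-complete (Brightwell and Winkler, 1991). General dichotomies are known for spin systems with a fixed finite interaction matrix (Bulatov and Grohe, 2005). Here we have neither a given construction nor a finite matrix. We borrow three ideas: polynomial interpolation (Valiant, 1979), isolating one hard term in a linear combination of counts (Curticapean et al., 2017), and reflection positivity (Fröhlich et al., 1978).

We use the following published results.

1. **Schoenberg (1942).** If $h$ is continuous on $[-1,1]$ and $h(\langle u,v\rangle)$ is positive semidefinite on the unit sphere of $\ell^2$, then $h(t)=\sum_{q\ge0}a_qt^q$ with $a_q\ge0$ and $\sum_q a_q<\infty$.
2. **Aldous, Hoover and Kallenberg** (Kallenberg, 2005, Theorem 7.22). Let $(A_S)$ be random elements of a Borel space, indexed by the finite subsets of $\mathbb N$, whose joint law is invariant under permutations of $\mathbb N$. Then $A_S=f_{|S|}((\eta_T)_{T\subseteq S})$ almost surely, for measurable functions $f_q$ and independent uniform variables $\eta_T$. The arguments may be listed using any enumeration of $S$.
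3. **Provan and Ball (1983).** Counting the independent sets of a graph is #P-complete.

## 3 Distances, Marginal Invariance, and Tractability

A *distance dependent prior* assigns a law $P_x$ on feature allocations to every finite list $x=(x_1,\dots,x_N)$ in $\ell^2$, with repeats allowed. We require each $P_x(Z)$ to be a continuous function of the distances $\|x_i-x_j\|$. Working in $\ell^2$ means that one rule handles Euclidean covariates of every dimension, as a rule whose only input is a distance matrix does.

The prior is *marginally invariant* if deleting any customer from a draw of $P_x$ gives the prior for the shortened list. This implies that reordering the list only relabels the customers (Section S.5). The prior *ignores the distances* if $P_x$ depends only on $N$.

An *evaluator* for the pmf receives rational squared distances, the matrix $Z$ and an integer $b$, and returns $P_x(Z)$ to within $2^{-b}$. The pmf is *tractable* if some evaluator runs in time polynomial in $b$ and the input length. The AIBD with exponential similarity and rational parameters is an example. A function is *#P-hard* if independent sets can be counted in polynomial time by calling any evaluator for it, with polynomially bounded $b$. Such a function is not tractable unless FP = #P, which would imply P = NP.

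**Theorem 1.** *Let $P$ be a marginally invariant Poisson distance dependent prior, or a mixture of such priors. Either $P$ ignores the distances, or its pmf is #P-hard, even on allocations with a single dish.*

Table 1 places this result beside the existing models.

| Property | IBP | dd-IBP | AIBD | Isotropic dependent IBP |
|---|---|---|---|---|
| Uses distances | No | Yes | Yes | Yes |
| Marginally invariant | Yes | No | No | Yes |
| Tractable pmf | Yes | None known | Yes | #P-hard |

*Table 1: Unless FP = #P, no Poisson prior has all three properties.*

A version for expected counts needs no Poisson hypothesis.

**Theorem 2.** *For any marginally invariant distance dependent prior with $\lambda_x(S)$ finite and continuous in $x$, either $\lambda$ ignores the distances or $\lambda$ is #P-hard.*

For a random partition, $\lambda_x(S)$ is the probability that $S$ is a cluster. For a Poisson prior, Theorem 2 also rules out an efficiently computable restaurant scheme. Indeed, if $1\in S$, then $\lambda_x(S)$ is a constant times the product of the conditional probabilities with which customers $2,\dots,N$ take or decline one dish.

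For the pmf of a partition, call a collection of random fields *isotropic* if the fields are mean-square continuous and their joint finite-dimensional laws depend only on distances. Let $p_1(x),p_2(x),\dots$ be isotropic nonnegative weights with sum one. Given the weights, customers choose labels independently, and a customer at $x$ chooses $k$ with probability $p_k(x)$. Customers with equal labels form a cluster.

**Theorem 3.** *Suppose that either*

*(i) only finitely many $p_k$ are not identically zero, where their number may be random; or*

*(ii) $p_k=V_k\prod_{j<k}(1-V_j)$ for independent isotropic fields $V_k$ with values in $[0,1]$.*

*Then either $p_k(x)=p_k(y)$ almost surely for all $k,x,y$, or the probability that all customers form one cluster is #P-hard. In the second case, so is the probability that all customers choose label $k$, for some $k$.*

The last statement includes the marginal likelihood of classification with an isotropic latent Gaussian process and any nonconstant continuous link.

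One might expect Theorem 1 to hold for every prior, but it does not.

**Theorem 4.** *There is a marginally invariant distance dependent prior, not Poisson, that uses the distances and has a tractable pmf.*

## 4 Properties of Marginally Invariant Priors

In this section we pass from a prior to a smooth random field and identify the property of that field which makes computation hard.

### 4.1 Averaging over a Sphere

Let $B$ be the countable set of finitely supported rational vectors of norm less than one. For $u_1,\dots,u_N\in B$, let $R$ be the correlation matrix with off-diagonal entries $\langle u_i,u_j\rangle$. A random field $\varphi:B\to[0,1]$ is *admissible* if, for each $N$, its *moment function*
$$E\prod_{i=1}^N\varphi(u_i)$$
is the value at $R$ of a continuous function on correlation matrices. Several fields are *jointly admissible* if this holds for all their mixed moments. Admissibility is preserved by $\varphi\mapsto1-\varphi$, by independent products and by mixtures. We call $\varphi$ *constant* if $\varphi(u)=\varphi(0)$ almost surely for all $u$.

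Such fields arise as follows. Fix a rational $r>0$. For $u\in B$ and $j\in\mathbb N$, seat a customer at
$$r\left(u+\sqrt{1-\|u\|^2}\,e_{u,j}\right),\tag{1}$$
where the $e_{u,j}$ are new orthonormal directions. Each customer is at distance $r$ from the origin. Distinct customers indexed by $u$ and $v$ have squared distance $2r^2(1-\langle u,v\rangle)$, which is rational.

Attach variables $X(u,j)\in[0,1]$ whose joint laws depend continuously, and only, on these distances. For fixed $u$ they are exchangeable, so the *average*
$$\varphi(u)=\lim_{n\to\infty}\frac1n\sum_{j\le n}X(u,j)$$
exists. By bounded convergence, $E\prod_i\varphi(u_i)=E\prod_iX(u_i,j_i)$ for distinct customers. Thus $\varphi$ is admissible.

### 4.2 Taylor Coefficients

Write $w=\varphi(0)$. The next lemma is proved in Section S.1.

**Lemma 1.** *An admissible field has a formal Taylor series in the coordinates of $u$. Its coefficients are fixed measurable functions of $\varphi$ and have moments of all orders. For finite $S\subset\mathbb N$, let $\Phi(S)$ be the coefficient of the product of the coordinates in $S$.*

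*(a) For $u_1,\dots,u_N\in B$, the function $\varepsilon\mapsto E\prod_i\varphi(\varepsilon u_i)$ extends analytically to $|z|<1/(3N)$, where it is bounded by 3. Its Taylor coefficients are obtained by multiplying the formal series and taking expectations.*

*(b) On $\{w=0\}$, the field vanishes almost surely.*

*(c) If $S\ne S'$, then $E\,\Phi(S)\Phi(S')=0$. If $\varphi$ is not constant, then $E\,\Phi(S)^2>0$ for some nonempty $S$.*

*(d) The law of the series is invariant under permutations and sign changes of coordinates.*

Let $\psi=\log(\varphi/w)$ as a formal series, with $\psi=0$ on $\{w=0\}$. Let $\Psi(S)$ denote its multilinear coefficients. Then
$$\Phi(S)=w\sum_{\pi}\prod_{C\in\pi}\Psi(C),\tag{2}$$
where $\pi$ ranges over the partitions of $S$. A degree-$q$ coefficient of $\psi$, multiplied by $w^q$, is a polynomial in the coefficients of $\varphi$. This gives integrability of all the expressions used below.

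### 4.3 Cubic Fields

A *coding* of $\varphi$ is a representation, in law, of the form
$$w=f_0(\xi),\qquad \Phi(S)=f_{|S|}\big(\xi,(\eta_T)_{\emptyset\ne T\subseteq S}\big),$$
valid for every enumeration of $S$. Here the $\eta_T$ are i.i.d. in a Borel space and independent of $\xi$. Codings exist by Lemma 1(d) and the Aldous–Hoover–Kallenberg theorem.

Let $\mathcal F_S$ be generated by $\xi$ and the $\eta_T$ with $T\subseteq S$, and let $E_\xi$ denote expectation given $\xi$. An $\mathcal F_S$-measurable variable can be *copied* to another set of the same size by relabeling coordinates.

We call $\varphi$ *cubic* if, in some coding, there are disjoint nonempty sets $S_1,S_2,S_3$ and variables $Y_j\in L^2(\mathcal F_{S_j})$ such that
$$\kappa=E_\xi\big[\Psi(S_1\cup S_2\cup S_3)\,Y_1Y_2Y_3\big]\tag{3}$$
is nonzero with positive probability. The $Y_j$ are independent given $\xi$, so by truncating and rescaling we may take $|Y_j|\le1$. Condition (3) says that $\log\varphi$ contains an interaction among three independent sources of randomness.

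**Proposition 1.**

*(a) Let $\varphi_1,\varphi_2,\dots$ be jointly admissible with sum one, and suppose that almost surely only finitely many are nonzero. If they are not all constant, then one of them is cubic. In particular, if $\varphi$ is not constant, then $\varphi$ or $1-\varphi$ is cubic.*

*(b) A cubic field remains cubic when it is multiplied by an independent admissible field $\chi$ with $E\chi(0)>0$. It also remains admissible and cubic when its law is reweighted by $w/Ew$.*

The proof is in Section S.2.

## 5 Counting with the Moment Function

We now show that one cubic interaction suffices to count independent sets.

**Proposition 2.** *Let $\varphi$ be a mixture of admissible fields in which the cubic fields have positive outer probability. Then any positive constant multiple of its moment function is #P-hard.*

### 5.1 A Grid of Interactions

Fix positive integers $s_1,s_2,s_3$ with sum $s$. A *vertex* $v$ consists of three disjoint lists of coordinates, of these sizes. We call them its horizontal, vertical and internal *bundles*, and write $S_v$ for their union. A *diagram* is a finite collection of vertices in which any two bundles are identical or disjoint, and each bundle belongs to at most two vertices.

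**Lemma 2.** *For $n$ a power of two, one can construct in polynomial time a diagram with $m=4n^2$ vertices, each assigned a row and a column in $\{1,\dots,n\}$, with the following properties.*

*(a) Every bundle belongs to exactly two vertices.*

*(b) The connected components formed by horizontal and internal bundles are the rows. Those formed by vertical and internal bundles are the columns. Every row meets every column.*

*(c) For $\varphi$ as in Proposition 2, the bundle sizes and a constant $\delta>0$ can be chosen so that, for all such $n$ and all $N\ge sm$,*
$$c:=E\Big[w^N\prod_v\Psi(S_v)\Big]\ge\delta^N.\tag{4}$$

The proof is in Section S.3.

### 5.2 The Counting Algorithm

Let $G$ be a graph on $\{1,\dots,n\}$ with $I(G)$ independent sets. Adding an isolated vertex doubles $I(G)$, so we may take $n$ to be a power of two. Choose the bundle sizes as in Lemma 2(c), and set $J=sm$ and $N=2^{s+2}mJ+1$.

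**Step 1: Encode the graph.** Replace each bundle by several disjoint versions. A horizontal bundle gets two versions, indexed by $a\in\{0,1\}$. A vertical bundle gets two, indexed by $b\in\{0,1\}$. An internal bundle gets four, indexed by $(a,b)$. Let $S_v^{ab}$ be the union of the three corresponding versions at $v$.

At a vertex in row $i$ and column $j$, forbid $a\ne b$ if $i=j$, and forbid $a=b=1$ if $ij$ is an edge of $G$. Fix one vertex $v_0$ and define
$$L_v=\sum_{(a,b)\text{ allowed}}\Psi(S_v^{ab}),\qquad L_\pm=\pm L_{v_0}+\sum_{v\ne v_0}L_v.$$
We claim that
$$E[w^NL_+^m]-E[w^NL_-^m]=2\,m!\,c\,I(G).\tag{5}$$

Expand the powers, and let $n_v$ be the number of factors that a term takes from $L_v$. Only terms with $n_{v_0}$ odd survive the subtraction. By sign invariance, a term has zero expectation unless every coordinate occurs an even number of times. Hence $n_v+n_{v'}$ is even whenever $v$ and $v'$ share a bundle. The diagram is connected, so every $n_v$ is odd. Since the $n_v$ sum to $m$, they all equal one.

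Parity now forces the two ends of each bundle to use the same version. By Lemma 2(b), row $i$ uses a single value $a_i$, and column $j$ uses a single value $b_j$. The constraints say exactly that $a_i=b_i$ for all $i$ and that $\{i:a_i=1\}$ is independent in $G$. Each such choice appears in $m!$ orders and has expectation $c$, by permutation invariance. This proves (5).

**Step 2: Isolate the multilinear coefficients.** Let $L$ be either $L_+$ or $L_-$. It has the form $\sum_S\theta_S\Psi(S)$, with at most $4m$ sets of size $s$ and signs $\theta_S=\pm1$. Write $\mathbf 1_T$ for the indicator vector of $T$. Inclusion–exclusion removes every monomial that omits a coordinate of $S$, so
$$\sum_S\sum_{T\subseteq S}\theta_S(-1)^{s-|T|}\,\psi(\varepsilon\mathbf 1_T)=\varepsilon^sL+O(\varepsilon^{s+1})\tag{6}$$
as formal series. Write the left side as $A_+-A_-$, collecting its terms by sign.

**Step 3: Interpolate in the numbers of customers.** For $y,y'\in\{0,\dots,J\}$, form a list with $y$ copies of $\varepsilon\mathbf 1_T$ for each term of $A_+$ and $y'$ copies for each term of $A_-$. Pad it with zero vectors to length $N$. By Lemma 1, the coefficient of $\varepsilon^J$ in the moment function at this list is
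$$W(y,y')=[\varepsilon^J]\;E\big[w^N\exp(yA_++y'A_-)\big].$$
We compute this coefficient from the evaluator by finite differences.

Since $A_+$ and $A_-$ have no constant term, $W$ is a polynomial of degree at most $J$. Its $(J+1)^2$ computed values therefore determine it, including at negative arguments. By (6) and $J=sm$, the coefficient of $t^m$ in $W(t,-t)$ is $E[w^NL^m]/m!$. We thus obtain the left side of (5).

**Step 4: Calibrate.** Repeat the calculation for the complete graph on $n$ vertices, which has $n+1$ independent sets. The ratio of the two results is $I(G)/(n+1)$. The unknown number $c$ cancels, as does any constant multiplying the moment function.

Section S.4 shows that polynomially many bits suffice throughout. This completes the proof of Proposition 2. ∎

## 6 Application to Feature Allocations and Partitions

### 6.1 Feature Allocations

Let $\alpha$ be the expected number of dishes taken by one customer. The case $\alpha=0$ is trivial. Otherwise, seat a customer numbered $0$ at the origin. By marginal invariance, the numbers
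$$\lambda_{(0,x_1,\dots,x_N)}(\{0\}\cup S)/\alpha,\qquad S\subseteq\{1,\dots,N\},\tag{7}$$
form a consistent family of probability distributions. They define a binary process $X$, which records who else takes a typical dish of customer $0$. Let $\varphi$ be its average over the seats (1).

**Lemma 3.** *If $\varphi$ is constant for every rational $r>0$, then $\lambda$ ignores the distances.*

The proof is in Section S.5.

*Proof of Theorem 2.* Suppose that $\lambda$ uses the distances, and choose $r$ with $\varphi$ not constant. For customers seated as in (1),
$$\lambda(\{0,\dots,N\})=\alpha E\prod_i\varphi(u_i),\qquad \lambda(\{0\})=\alpha E\prod_i(1-\varphi(u_i)).$$
One of the two fields is cubic by Proposition 1(a), and Proposition 2 applies. ∎

*Proof of Theorem 1.* First let $P$ be a Poisson prior that uses the distances, and choose $r$ as above. Condition on customer $0$ taking no dish, an event of probability $e^{-\alpha}$. Under this conditional law, let $\chi$ be the average of the indicators that the other customers take no dish. Then $E\chi(0)>0$. Take $\chi$ independent of $\varphi$.

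The allocation consisting of one dish, taken by the set $S$, has probability $\lambda_x(S)P_x(\emptyset)$. For $S=\{0,\dots,N\}$ and $S=\{0\}$, these probabilities are
$$\alpha e^{-\alpha}E\prod_i\varphi(u_i)\chi(u_i)\qquad\text{and}\qquad\alpha e^{-\alpha}E\prod_i(1-\varphi(u_i))\chi(u_i).\tag{8}$$
By Proposition 1, one of them is a positive multiple of the moment function of a cubic field.

Now let $P$ be a mixture that uses the distances. Then a set of components of positive probability also uses them. There are countably many choices of $r$ and of the expression in (8), so one choice gives a cubic field with positive outer probability. Integrating that expression over all components gives a constant multiple of the moment function of a mixture, with weights reweighted by $\alpha e^{-\alpha}$. Proposition 2 applies. ∎

### 6.2 Partitions

*Proof of Theorem 3.* Let $k$ be the first index for which $E(p_k(x)-p_k(y))^2>0$ for some $x,y$. Choose a rational $r>\|x-y\|/2$, and let $\varphi_j$ be the average of $p_j$ over (1). The two-point moment function of $\varphi_k$ is not constant, so $\varphi_k$ is not constant.

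In case (i), Proposition 1(a) shows that some $\varphi_j$ is cubic.

In case (ii), the field $C=\prod_{j<k}(1-V_j)=1-\sum_{j<k}p_j$ does not depend on location. Since $p_k=CV_k$, we have $EC>0$, and the average of $V_k$ is not constant. Hence the average of $V_k$ or of $1-V_k$ is cubic. Also, $\sum_{j>k}p_j=C(1-V_k)$ has positive mean, so some $p_{k'}$ with $k'>k$ has positive mean. Now $p_k$ is $V_k$ times an independent field of positive mean, and $p_{k'}$ is $1-V_k$ times such a field. By Proposition 1(b), $\varphi_k$ or $\varphi_{k'}$ is cubic.

The moment function of $\varphi_j$ is the probability that all customers choose label $j$, which proves the last assertion of the theorem. With one extra customer at $u=0$, the probability of a single cluster is
$$\sum_jE\Big[\varphi_j(0)\prod_i\varphi_j(u_i)\Big].$$
This is the moment function of a mixture of the reweighted fields in Proposition 1(b). Proposition 2 applies again. ∎

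### 6.3 Scope of the Results

The prior in Theorem 4, constructed in Section S.6, exploits the finiteness condition in Proposition 1(a). Finitely many Gaussian bumps cannot sum to one, but countably many can. That prior is a counterexample and is not proposed for data analysis.

The hypothesis on dimension is also needed. On the real line, fix a rational window length $\ell>0$, let $T(t)=\{i:x_i\in[t,t+\ell]\}$, and take the Poisson prior with
$$\lambda_x(S)=\frac{\alpha}{\ell}\int_{\{t\,:\,S\subseteq T(t)\}}\frac{(|S|-1)!\,(|T(t)|-|S|)!}{|T(t)|!}\,dt.$$
This thinning construction, of the kind studied by Foti et al. (2013), superposes IBPs over all windows. It is marginally invariant and depends only on distances. For rational $\alpha$ it is tractable, because $T(t)$ changes at most $2N$ times.

Finally, the theorems concern high-precision evaluation on worst-case inputs. They do not rule out Monte Carlo approximation or posterior sampling with auxiliary variables.

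## 7 Conclusion

Among Poisson priors that accept Euclidean distances of any dimension, marginal invariance and a tractable pmf can coexist only if the distances are ignored, unless FP = #P. In particular, no change to the AIBD's similarity function, ordering or sharing rule can make it marginally invariant while keeping both its use of distances and its tractable pmf.

For partitions, we proved hardness of cluster probabilities in general, and hardness of the pmf for stick-breaking models and finite mixtures. We have not settled whether the pmf dichotomy holds for every marginally invariant partition prior. Theorem 4 shows that a proof would have to use something specific to partitions.

## Supplementary Material

### S.1 Smoothness of Admissible Fields. A Proof of Lemma 1

We have $E\varphi(u)\varphi(v)=h(\langle u,v\rangle)$ with $h$ continuous. By continuity this kernel is positive semidefinite on the unit sphere, so $h(t)=\sum_qa_qt^q$ with $a_q\ge0$ and $\sum_qa_q\le1$. Therefore the map
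$$\varphi(u)\longmapsto\big(\sqrt{a_q}\,u^{\otimes q}\big)_{q\ge0}$$
extends to an isometry of closed linear spans.

Finite differences in $t$ at the points $tu$ show that each single component $\sqrt{a_q}\,u^{\otimes q}$ lies in the range. Let $\Phi_q(u)$ be its preimage. It is a homogeneous polynomial of degree $q$ in $u$, and
$$\varphi(u)=\sum_q\Phi_q(u)\ \text{ in }L^2,\qquad E\,\Phi_q(u)\Phi_{q'}(v)=1_{q=q'}\,a_q\langle u,v\rangle^q.$$
Comparing coefficients gives $E\,\Phi(S)\Phi(S')=1_{S=S'}\,|S|!\,a_{|S|}$, which proves (c).

Put $D_u^2=\sum_q\Phi_q(u)^2$, so that $ED_u\le1$. Almost surely, $f_u(z)=\sum_q\Phi_q(u)z^q$ is analytic in the unit disc, is bounded by $2D_u$ for $|z|\le1/2$, and equals $\varphi(tu)$ at rational $t\in(-1,1)$. In particular $|f_u|\le1$ on the real diameter. The coefficients are pathwise limits of finite differences, so they are fixed measurable functions of $\varphi$. The moments of $\varphi$ determine its law and are invariant under signed permutations, which gives (d).

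In either half of the disc $|z|<1/2$, the harmonic measure of the circular arc at $z$ is
$$\frac2\pi\left|\arg\frac{1+2z}{1-2z}\right|\le\frac8\pi|z|\le3|z|.$$
The maximum principle for $\log|f_u|$ gives $|f_u(z)|\le(1+2D_u)^{3|z|}$. Cauchy's estimate on $|z|=1/(3j)$ then yields $|\Phi_q(u)|^j\le(3j)^{qj}(1+2D_u)$, so all moments are finite. For $|z|\le1/(3N)$, the arithmetic–geometric mean inequality gives
$$\prod_{i=1}^N|f_{u_i}(z)|\le\frac1N\sum_{i=1}^N(1+2D_{u_i}).$$
The right side has expectation at most 3. Cauchy's formula and Fubini's theorem now give (a).

For (b), admissibility gives $E[\varphi(u)w^j]=E[w^{j+1}]$ for every $j\ge0$, since all the relevant inner products vanish. Hence $E[\varphi(u)(1-w)^j]=E[w(1-w)^j]$. Letting $j\to\infty$ gives $E[\varphi(u)1_{w=0}]=0$. ∎

### S.2 Existence of a Cubic Interaction. A Proof of Proposition 1

We first show that, in any coding,
$$E[\Phi(S)\mid\mathcal F_{S\setminus\{i\}}]=0\qquad(i\in S).\tag{S.1}$$
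Let $S'$ be $S$ with $i$ replaced by a new coordinate. Given $\mathcal F_{S\setminus\{i\}}$, the variables $\Phi(S)$ and $\Phi(S')$ are independent and have the same mean. The second moment of that mean is $E\,\Phi(S)\Phi(S')=0$.

**Part (a).** Code all the fields jointly, and suppose that none is cubic. By separability of $L^2$, for almost every $\xi$ the expectation (3) vanishes simultaneously for all fields, all triples of sets and all square-integrable tests. Say that $\varphi_1$ is not constant. By Lemma 1(c), we can fix a value of $\xi$ outside all the exceptional null sets and a nonempty $S$ with $E_\xi\,\Phi_1(S)^2>0$. In this section the subscript on $\Phi$ is the index of the field.

Consider products $\prod_{T\in\mathcal H}y_T(\eta_T)$, where $\mathcal H$ is a family of nonempty subsets of $S$ and each $y_T$ is bounded with mean zero. They span a dense subspace of the square-integrable functions of $(\eta_T)_{\emptyset\ne T\subseteq S}$. Hence one of them has nonzero inner product with $\Phi_1(S)$. By (S.1), its family $\mathcal H$ covers $S$.

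Regard $\mathcal H$ as a hypergraph. Let $C_1,\dots,C_d$ be the vertex sets of its connected components, and let $Y_j$ be the part of the product belonging to $C_j$. Thus
$$E_\xi[\Phi_1(S)\,Y_1\cdots Y_d]\ne0.\tag{S.2}$$

For $\nu\in\{0,1,\dots\}^d$, let $S^\nu$ be a disjoint union of $\nu_j$ copies of $C_j$, for $j=1,\dots,d$. Let $Y^\nu$ be the product of the corresponding copies of the $Y_j$. Define formal series in $t=(t_1,\dots,t_d)$ by
$$M_k(t)=\sum_\nu E_\xi[\Phi_k(S^\nu)Y^\nu]\frac{t^\nu}{\nu!},\qquad Q_k(t)=\sum_{\nu\ne0}E_\xi[\Psi_k(S^\nu)Y^\nu]\frac{t^\nu}{\nu!}.$$

Substitute (2) into $M_k$. If a partition $\pi$ splits a copy of some $C_j$, then by connectedness some hyperedge $T$ of that copy lies in no block of $\pi$. The centered factor $y_T(\eta_T)$ is then independent of all the other factors, so the term vanishes. If $\pi$ splits no copy, the expectation factorizes over its blocks. The exponential formula therefore gives
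$$M_k(t)=w_k\exp Q_k(t).$$

Three or more copies can be grouped into three nonempty sets. Since no field is cubic, each $Q_k$ is a polynomial of degree at most two, with $Q_k(0)=0$. Since the fields sum to one,
$$\sum_kw_k\exp Q_k(t)=1.$$
The sum is finite, so this is an identity between entire functions.

Exponentials of distinct real polynomials vanishing at zero are linearly independent, as one sees by restricting to a generic line through the origin and comparing growth. The weights are nonnegative, so $Q_k=0$ whenever $w_k>0$. Thus $M_1$ is constant. But its coefficient of $t_1\cdots t_d$ is (S.2), a contradiction.

**Part (b).** Combine a coding of $\varphi$ satisfying (3) with an independent coding of $\chi$. Where both constant terms are positive, $\Psi^{\varphi\chi}=\Psi^\varphi+\Psi^\chi$. Given $\xi$, the variable $\Psi^\chi(S)$ is a linear combination of products of $\Phi^\chi(C)$ over disjoint nonempty sets $C$. It therefore has mean zero by (S.1), and it is independent of the tests. So $\kappa$ is unchanged on the event $\{\chi(0)>0\}$, which has positive probability and is independent of $\kappa$.

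Reweighting by $w/Ew$ amounts to adding a zero vector to the moment function and normalizing, so it preserves admissibility. In the coding it changes only the law of $\xi$, and the new law is equivalent to the old one on $\{w>0\}$. ∎

### S.3 Positivity of the Grid. A Proof of Lemma 2

Call a bundle *open* if it belongs to only one vertex. To *double* a diagram along a set $U$ of open bundles, add a copy of it that shares the bundles in $U$ and uses new coordinates everywhere else.

Start with one vertex and double it along its internal bundle. The result is a cell with two open horizontal bundles, called left and right, and two open vertical bundles, called top and bottom. Double $\log_2n$ times along the right side, placing each copy as a mirror image. Then double $\log_2n$ times along the bottom. This gives an $n\times n$ array of cells in which neighbors share a bundle. Finally, double along all open bundles, giving each new vertex the row and column of its original. There are $4n^2$ vertices, and (a) and (b) hold by construction.

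For (c), first take a cubic field, with sets and tests as in (3) and $|Y_j|\le1$. Let $s_j=|S_j|$. For any diagram $\Gamma$, put
$$\operatorname{val}(\Gamma)=E_\xi\Big[\prod_v\Psi(S_v)\prod_{e\text{ open}}Y_e\Big],$$
where $Y_e$ is the appropriate test copied to the bundle $e$. A single vertex has value $\kappa$.

Let $\Gamma'$ be the double of $\Gamma$ along $U$, and let $A$ be the integrand for $\Gamma$ with the tests on $U$ omitted. Let $\mathcal F_U$ be the $\sigma$-field of the union of the bundles in $U$. Given $\mathcal F_U$, the variable $A$ and its copy are independent and have the same mean. By the Cauchy–Schwarz inequality,
$$\operatorname{val}(\Gamma')=E_\xi\big[E[A\mid\mathcal F_U]^2\big]\ge\Big(E_\xi\Big[A\prod_{e\in U}Y_e\Big]\Big)^2=\operatorname{val}(\Gamma)^2.\tag{S.3}$$
The final diagram has no open bundles, so $E_\xi\prod_v\Psi(S_v)\ge\kappa^m$. Choose a rational $\delta_0>0$ with $P(w\ge\delta_0,\ |\kappa|\ge\delta_0)\ge\delta_0$. Then
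$$c\ge\delta_0^{N+m+1}\ge\delta_0^{2N}.\tag{S.4}$$

The equality in (S.3), applied to the last doubling, also shows that $c\ge0$ for every admissible field, cubic or not. Since $c$ is the expectation of a fixed measurable function of the field, its value for a mixture is the average of its values for the components.

There are countably many choices of $(s_1,s_2,s_3,\delta_0)$. For one of them, the measurable set of components satisfying (S.4) for all $n$ and $N$ has some probability $\beta>0$. The mixture then satisfies (4) with $\delta=\beta\delta_0^2$. ∎

### S.4 Accuracy of the Counting Algorithm

Let $F(\varepsilon)$ be the moment function at one of the lists in Step 3. Lemma 1(a), applied to the vectors $\mathbf 1_T/s$, shows that $F$ is analytic and bounded by 3 on $|z|<r_0=1/(3sN)$. For rational $h>0$ with $Jh\le r_0/2$,
$$\frac{1}{J!\,h^J}\sum_{j=0}^J(-1)^{J-j}\binom JjF(jh)=\frac{F^{(J)}(\zeta)}{J!}$$
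for some $\zeta\in[0,Jh]$. By Cauchy's estimate, this differs from $F^{(J)}(0)/J!$ by at most $3J(J+1)h(2/r_0)^{J+1}$.

Evaluation errors are multiplied by at most $(2/h)^J$. Lagrange interpolation on $\{0,\dots,J\}^2$, coefficient extraction and multiplication by $m!$ multiply errors by a further $2^{O(J\log J)}$. A fixed multiple of the moment function changes these bounds only by a constant.

By (4), the denominator in Step 4 is at least $\delta^N$, and the ratio is at most $2^n$. An error of $2^{-\mathrm{poly}(n)}$ in (5) therefore determines the integer $I(G)$. It suffices to take $h=2^{-\mathrm{poly}(n)}$ and then $b=\mathrm{poly}(n)$. The algorithm makes polynomially many queries, each with rational squared distances of polynomial length. ∎

### S.5 Symmetry and Triples of Customers. A Proof of Lemma 3

We first verify that marginal invariance makes the order of the list irrelevant. Repeat the list $x$ indefinitely, and construct an allocation for the whole sequence by Kolmogorov's theorem. Mark the dishes with independent uniform variables, and record the $N$ sets of marks in each round. Every subsequence of rounds has the same law, so the rounds are exchangeable by Ryll-Nardzewski's theorem (Kallenberg, 2005, Theorem 1.1). For any permutation $\sigma$, taking customer $i$ from round $\sigma(i)$ therefore gives the law $P_x$. By deletion, it also gives the prior for the reordered list, relabeled.

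Now let $t(a,b,c)$ be the expected number of dishes shared by three customers at mutual distances $a,b,c$. This function is symmetric and continuous. The hypothesis of Lemma 3 implies that $t(r,r,c)$ does not depend on $c\in[0,2r]$, first for rational $r$ and then for all $r$.

Under (7), let $\bar X(x)$ be the limiting average of $X$ over infinitely many customers seated at $x$. Then
$$\alpha E\,\bar X(x)\bar X(y)=t(\|x\|,\|y\|,\|x-y\|).\tag{S.5}$$
It follows that $E(\bar X(y)-\bar X(y'))^2=0$ whenever $\|y\|=\|y'\|$. By (S.5) and symmetry, $t$ is unchanged when any one side of a triangle is varied.

For $a\le b\le2a$, this gives
$$t(a,a,a)=t(a,a,b)=t(a,b,b)=t(b,b,b).$$
By continuity, $t(a,a,0)=t(a,a,a)=t(0,0,0)$ for every $a$. Using (S.5) again, $E(\bar X(x)-\bar X(0))^2=0$ for all $x$. Therefore (7) equals
$$E\big[\bar X(0)^{|S|}(1-\bar X(0))^{N-|S|}\big],$$
which does not depend on the locations. Any customer who takes a dish can play the role of customer $0$, so $\lambda$ ignores the distances. ∎

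### S.6 A Tractable Prior Outside the Poisson Class. A Proof of Theorem 4

A *bump* is a function $\gamma\exp\{-\beta(t-\mu)^2\}$ with rational $\gamma,\beta>0$ and rational $\mu$. We first construct a computable sequence of bumps $b_k$ with $\sum_kb_k(t)=1$ for all real $t$. Series of Gaussian kernels have been studied in potential theory (Ranošová, 1994); we need an effective version.

Suppose that a finite sum of bumps $F_{j-1}$ is less than one everywhere, starting from $F_0=0$. Choose $\epsilon>0$ smaller than both $2^{-j-1}$ and $\inf(1-F_{j-1})$. Multiply $1-F_{j-1}-\epsilon$ by a continuous, compactly supported cutoff with values in $[0,1]$ that equals one on $[-j,j]$. Convolution with a narrow Gaussian, followed by a Riemann sum and rational rounding, approximates this function uniformly within $\epsilon/2$ by a nonempty finite sum of bumps. Adding them gives $F_j$ with
$$F_j<1\ \text{ on }\mathbb R,\qquad F_j>1-2^{-j}\ \text{ on }[-j,j].$$

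When these strict inequalities hold, a tail bound and a sufficiently fine grid certify them. An exhaustive search over finite lists of bumps and certificates therefore completes every stage. We obtain a fixed program that prints the parameters of $b_1,b_2,\dots$. Let $T_1<T_2<\cdots$ be the times at which it finishes printing them.

Let $g$ be a centered Gaussian field on $\ell^2$ with covariance $1/(1+\|x-y\|^2)$, which is a mixture of Gaussian kernels. Given $g$, a customer at $x$ independently chooses label $k$ with probability $b_k(g(x))$ and takes dishes $1,\dots,T_k$. This prior is marginally invariant and continuous in the distances. It is not Poisson, since the empty allocation has probability zero.

The prior uses the distances. The probability that two customers both choose label 1 is $E\,b_1(g(0))^2$ at distance zero, and it tends to the strictly smaller number $(E\,b_1(g(0)))^2$ as the distance grows.

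To evaluate $P_x(Z)$, run the program for as many steps as $Z$ has columns. The probability is zero unless the rows are nested and each row sum is some $T_{k_i}$. In that case $Z$ determines the labels, and their parameters have been printed. Let $\Lambda=\operatorname{diag}(\beta_{k_i})$ and $\mu=(\mu_{k_i})$, and let $\Sigma$ be the covariance matrix of $(g(x_i))$. Gaussian integration gives
$$P_x(Z)=\Big(\prod_i\gamma_{k_i}\Big)\det(I+2\Sigma\Lambda)^{-1/2}\exp\big\{-\mu^{\mathsf T}(\Lambda^{-1}+2\Sigma)^{-1}\mu\big\}.$$
This requires rational linear algebra, one square root and one exponential of a nonpositive number, so the pmf is tractable. ∎

## References

Barritault, R., Jahel, C. and Joseph, M. (2024). Unitary representations of the isometry groups of Urysohn spaces. arXiv:2410.01725.

Blei, D. M. and Frazier, P. I. (2011). Distance dependent Chinese restaurant processes. *Journal of Machine Learning Research* 12.

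Brightwell, G. and Winkler, P. (1991). Counting linear extensions. *Order* 8.

Bulatov, A. and Grohe, M. (2005). The complexity of partition functions. *Theoretical Computer Science* 348.

Curticapean, R., Dell, H. and Marx, D. (2017). Homomorphisms are a good basis for counting small subgraphs. *STOC*.

Dahl, D. B., Day, R. and Tsai, J. W. (2017). Random partition distribution indexed by pairwise information. *Journal of the American Statistical Association* 112.

Foti, N. J., Futoma, J. D., Rockmore, D. N. and Williamson, S. (2013). A unifying representation for a class of dependent random measures. *AISTATS*.

Foti, N. J. and Williamson, S. (2015). A survey of non-exchangeable priors for Bayesian nonparametric models. *IEEE Transactions on Pattern Analysis and Machine Intelligence* 37.

Fröhlich, J., Israel, R., Lieb, E. H. and Simon, B. (1978). Phase transitions and reflection positivity. I. *Communications in Mathematical Physics* 62.

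Gershman, S. J., Frazier, P. I. and Blei, D. M. (2015). Distance dependent infinite latent feature models. *IEEE Transactions on Pattern Analysis and Machine Intelligence* 37.

Griffiths, T. L. and Ghahramani, Z. (2011). The Indian buffet process: an introduction and review. *Journal of Machine Learning Research* 12.

Jahel, C. and Perruchaud, P. (2024). A non-de Finetti theorem for countable Euclidean spaces. arXiv:2410.22930.

Kallenberg, O. (2005). *Probabilistic Symmetries and Invariance Principles*. Springer.

MacEachern, S. N. (1999). Dependent nonparametric processes. *ASA Proceedings of the Section on Bayesian Statistical Science*.

Provan, J. S. and Ball, M. O. (1983). The complexity of counting cuts and of computing the probability that a graph is connected. *SIAM Journal on Computing* 12.

Ranošová, J. (1994). Sets of determination for parabolic functions on a half-space. *Commentationes Mathematicae Universitatis Carolinae* 35.

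Rodríguez, A. and Dunson, D. B. (2011). Nonparametric Bayesian models through probit stick-breaking processes. *Bayesian Analysis* 6.

Schoenberg, I. J. (1942). Positive definite functions on spheres. *Duke Mathematical Journal* 9.

Valiant, L. G. (1979). The complexity of enumeration and reliability problems. *SIAM Journal on Computing* 8.

Warr, R. L., Dahl, D. B., Meyer, J. M. and Lui, A. (2021). The attraction Indian buffet distribution. arXiv:2106.05403.

Williamson, S., Orbanz, P. and Ghahramani, Z. (2010). Dependent Indian buffet processes. *AISTATS*.
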